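\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\bB}{{\mathbb B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Dep}{{\rm Depth}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\PR}{{\rm Pr}_1}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Depth of large subalgebras, without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03E05, 03G05; Secondary 03E02, 06E05}
\keywords{Boolean algebras, depth, strong colorings, trees}

\begin{document}

\begin{abstract}
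We prove in ZFC that if $\lambda$ is regular, $\theta$ is infinite and
$\lambda^{<\theta}=\lambda$, then some Boolean algebra of size $\lambda^+$
has all its subalgebras of size $\lambda^+$ of depth exactly $\theta$. Also,
for every $\theta\geq 2^{\aleph_0}$ there is an algebra of size
$(2^\theta)^+$ and depth $\theta$ with no subalgebra of full size and
countable depth. This solves a problem of Ros{\l}anowski and Shelah and a
problem of Monk.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with Boolean algebras whose depth cannot be lowered by
passing to a subalgebra of the same size. Here $\Dep(\bB)$ is the supremum
of the cardinalities of well-ordered chains in $\bB$. The depths of
subalgebras are recorded by the relation
\[\Dep_{\rm Sr}(\bB)=\{(\Dep(\bB'),|\bB'|):\bB'\mbox{ is an infinite
subalgebra of }\bB\}.\]
Monk \cite[Problem 14]{Mo96} asked whether there are $\bB$ and an infinite
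$\theta$ such that $(\theta,(2^\theta)^+)$ belongs to $\Dep_{\rm Sr}(\bB)$
and $(\omega,(2^\theta)^+)$ does not. Ros{\l}anowski and Shelah \cite{RS01}
gave a consistent example. For regular $\theta<\lambda=\lambda^{<\lambda}$
they forced the following statement.
\begin{enumerate}
\item[$(*)_{\theta,\lambda}$] There is a Boolean algebra of size
$\lambda^+$ all of whose subalgebras of size $\lambda^+$ have depth $\theta$.
\end{enumerate}
They ended their paper by asking whether $(*)_{\theta,\lambda}$ simply holds
for all such $\theta,\lambda$. A ZFC example for Monk's problem is asked for
both in \cite{RS01} and in the survey \cite{Mo04}, and we know of no later
progress on either question.

We answer both questions positively. We show that $(*)_{\theta,\lambda}$
holds {\em whenever $\lambda$ is regular and $\lambda^{<\theta}=\lambda$},
and also for many singular $\lambda$ (Conclusion \ref{main}). Thus no
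forcing is needed, the cardinal arithmetic is weaker than in \cite{RS01},
and $\theta$ may be singular or equal to $\lambda$. We also show that Monk's
algebra exists {\em for every $\theta\geq 2^{\aleph_0}$} (Conclusion
\ref{monk}). We do not obtain $(*)_{\theta,\lambda}$ for every singular
$\lambda$ with $\lambda^{<\theta}=\lambda$. However, a counterexample would
make $\lambda^+\to[\lambda^+]^2_{\lambda^+}$ true for a singular $\lambda$,
and the consistency of that relation is a well-known open problem.

Let us outline the constructions. As in \cite{Sh96} and \cite{RS01}, an
algebra is specified by a family of homomorphisms into $\{0,1\}$.
\begin{definition}
For a non-empty family $F$ of functions from a set $w$ to $2$, let $\bB(F)$
be the algebra of subsets of $F$ generated by the sets
$x_\alpha=\{f\in F:f(\alpha)=1\}$, $\alpha\in w$. For $b\in\bB(F)$ and
$f\in F$ we put $f(b)=1$ if $f\in b$, and $f(b)=0$ otherwise.
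\end{definition}
So $f(\tau(x_{\alpha_0},\ldots,x_{\alpha_{n-1}}))=\tau(f(\alpha_0),\ldots,
f(\alpha_{n-1}))$ for every Boolean term $\tau$. In a given large subalgebra
we will look for an element $R$ below which many other elements are
compelled to form a chain. In Section 2 the color of a pair
$\{\alpha,\beta\}$ names the chain that is imposed below
$x_\alpha\wedge x_\beta$. The use of strong colorings to prescribe Boolean
relations goes back to Galvin \cite{Ga80} and Shelah \cite{Sh94}.

That method needs $\lambda^+$ colors, which are not known to be available
for singular $\lambda$. Since $2^\theta$ may be singular, it does not settle
Monk's problem. So in Sections 3 and 4 we give a second construction, in
which the generators are indexed by the branches of a tree. There a chain is
imposed whenever a homomorphism is non-constant on three suitably placed
cones. As in \cite{RS01}, we bound the depth by editing a homomorphism until
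it reverses two members of a supposed long chain. No result of \cite{RS01}
is used.
\medskip

\noindent{\bf Notation:}\qquad For the $\Delta$--system lemma and the
theorems of Fodor, Ramsey and Erd\H{o}s--Rado see \cite{Je03}.
\begin{enumerate}
\item $\lambda$ is an infinite cardinal and $\theta$ is an uncountable one.
(The free algebra on $\lambda^+$ generators witnesses
$(*)_{\omega,\lambda}$.)
\item A {\em $\chi$--chain\/} is a strictly increasing sequence of length
$\chi$. Taking complements turns a strictly decreasing sequence into such a
chain. Symmetric difference is denoted by $\sd$.
\item Sets are identified with their characteristic functions.
\item $\lh(t)$ is the length of a sequence $t$. For incomparable sequences
$s,t$, the first place where they differ is $\Delta(s,t)$.
\end{enumerate}

\section{The algebra of a coloring and why it works}
Shelah's principle $\PR(\mu,\mu,\mu,\chi)$ says that there is
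$c:[\mu]^2\to\mu$ with the following property. In every family of $\mu$
pairwise disjoint non-empty subsets of $\mu$ of size $<\chi$, and for every
$\zeta<\mu$, there are distinct members $u,u'$ such that
$c\{\alpha,\beta\}=\zeta$ for all $\alpha\in u$, $\beta\in u'$. We quote two
results.

\begin{theorem}
\label{colorings}
\begin{enumerate}
\item {\rm (Rinot \cite{Ri14}, extending Shelah \cite{Sh94}, \cite{Sh97})}
If $\chi<\lambda$ are infinite regular cardinals, then
$\PR(\lambda^+,\lambda^+,\lambda^+,\chi)$ holds.
\item {\rm (Rinot \cite[Theorem 1]{Ri12})} If $\lambda$ is singular and
$\lambda^+\not\to[\lambda^+]^2_{\lambda^+}$, then
$\PR(\lambda^+,\lambda^+,\lambda^+,\cf(\lambda))$ holds.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{first}
If $\lambda^\theta=\lambda$ and $\PR(\lambda^+,\lambda^+,\lambda^+,\theta)$
holds, then so does $(*)_{\theta,\lambda}$.
\end{theorem}

\begin{proof}
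Put $\mu=\lambda^+$ and let $c$ witness $\PR(\mu,\mu,\mu,\theta)$. As
$\mu^\theta=\mu$, we may list as $\langle(A_\zeta,\cC_\zeta):\zeta<\mu
\rangle$ all pairs $(A,\cC)$ where $A\in[\mu]^{\leq\theta}$ and $\cC$ is a
family of at most $\theta$ subsets of $A$. We start the list with
$(A_0,\cC_0)=(\emptyset,\{\emptyset\})$. Let
\[P=\{p\in[\mu]^{<\theta}:p\cap A_{c\{\alpha,\beta\}}\in
\cC_{c\{\alpha,\beta\}}\mbox{ for all distinct }\alpha,\beta\in p\}\]
and $\bB=\bB(P)$. All singletons are in $P$, so the $x_\alpha$ are distinct
and $|\bB|=\mu$.

\begin{claim}
$\bB$ has no $\theta^+$--chain.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose $\langle b_\rho:\rho<\theta^+\rangle$ is one. By the
$\Delta$--system lemma we may assume that $b_\rho=\tau(\bar x_r,
\bar x_{w_\rho})$ for a single term $\tau$. Here $r$ and the $w_\rho$ are
pairwise disjoint finite sets, and $\bar x_w$ lists the generators with
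indices in $w$. Let $e=\tau(\bar x_r,0,\ldots,0)$. Omitting at most one
$\rho$, we have $b_\rho\neq e$ for all $\rho$. Pick $p\in b_\theta\sd e$.
Since $|p|<\theta$, there are $\rho<\theta<\rho'$ such that $p$ misses
$w_\rho\cup w_{\rho'}$. Then $p(b_\rho)=p(b_{\rho'})=p(e)\neq p(b_\theta)$,
contradicting $b_\rho\leq b_\theta\leq b_{\rho'}$.
\end{proof}

Now let $\bB'\subseteq\bB$ be a subalgebra of size $\mu$. We have to find a
$\theta$--chain in it. Choose distinct $b_\xi=\tau(\bar x_r,\bar x_{w'_\xi})
\in\bB'$ for $\xi<\mu$, with $r$ and the $w'_\xi$ finite and pairwise
disjoint. Put $a_\xi=b_{2\xi}\sd b_{2\xi+1}$ and $w_\xi=w'_{2\xi}\cup
w'_{2\xi+1}$. Then $a_\xi\neq 0$ and
\begin{enumerate}
\item[(i)] $p(a_\xi)$ depends only on $p\cap(r\cup w_\xi)$,
\item[(ii)] every $p\in a_\xi$ meets $w_\xi$.
\end{enumerate}
Pick $p_\xi\in a_\xi$ and let
\[Z_\xi=r\cup w_\xi\cup p_\xi\cup\bigcup\{A_{c\{\alpha,\beta\}}:
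\{\alpha,\beta\}\in[p_\xi]^2\}.\]
These sets have size at most $\theta$, and $\lambda^\theta=\lambda$. So after
thinning out and renumbering, the $Z_\xi$ form a $\Delta$--system with heart
$Z$, each $w_\xi$ misses $Z$, and neither $|p_\xi|$ nor $p^*=p_\xi\cap Z$
depends on $\xi$. Put $q_\xi=p_\xi\setminus Z$ and $u_\xi=q_\xi\cup w_\xi$.
The $u_\xi$ are non-empty, pairwise disjoint and of size $<\theta$. Call
distinct $\xi,\xi'$ {\em compatible\/} if $c$ is constantly $0$ on
$u_\xi\times u_{\xi'}$.

\begin{claim}
There are disjoint $H\in[\mu]^\theta$ and $E\in[\mu]^\mu$ such that, for
every $\delta\in E$, the members of $H\cup\{\delta\}$ are pairwise
compatible.
\end{claim}

\begin{proof}[Proof of the claim]
For $\delta<\mu$ of cofinality $\theta^+$ take a maximal
$H_\delta\subseteq\delta$ such that the members of $H_\delta\cup\{\delta\}$
are pairwise compatible. If $|H_\delta|>\theta$, replace it by a subset of
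size $\theta$. By Fodor's theorem and $\lambda^\theta=\lambda$, there is $H$
such that $H_\delta=H$ for all $\delta$ in a stationary set $E$. By the
choice of $c$, some $\delta<\delta'$ in $E$ are compatible. Then $\delta$
can be added to $H_{\delta'}$. So $H_{\delta'}$ is not maximal, and hence
$|H|=\theta$.
\end{proof}

List $H$ without repetitions as $\langle\xi_j:j<\theta\rangle$ and put
\[A=\bigcup_{j<\theta}Z_{\xi_j},\qquad s_i=p^*\cup\bigcup_{j<i}q_{\xi_j}
\quad(i<\theta).\]
Note that $|s_i|<\theta$, because all $p_\xi$ have the same size. Let
$\zeta$ be such that $(A_\zeta,\cC_\zeta)=(A,\{s_i:i<\theta\})$. Choose
distinct $\delta,\delta'\in E$ such that $c$ is constantly $\zeta$ on
$u_\delta\times u_{\delta'}$, and let $R=a_\delta\wedge a_{\delta'}\in\bB'$.

If $p\in R$, then by (ii) $p$ contains a pair of color $\zeta$, so
$p\cap A=s_i$ for some $i<\theta$. By (i) and (ii), $p\in a_{\xi_j}$ holds
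exactly when $j<i$. Hence $\langle R\wedge a_{\xi_j}:j<\theta\rangle$ is
non-increasing. It is strictly decreasing provided that every $i<\theta$
arises from some $p\in R$.

So fix $i$ and let $p=s_i\cup q_\delta\cup q_{\delta'}$ and
$I=\{\xi_j:j<i\}\cup\{\delta,\delta'\}$. Then $|p|<\theta$,
$p\cap A=s_i$, and $p\cap Z_\xi=p_\xi$ for $\xi\in I$. Consider distinct
$\alpha,\beta\in p$. If both lie in one $p_\xi$ with $\xi\in I$, then
$A_{c\{\alpha,\beta\}}\subseteq Z_\xi$, and the demand on this pair holds
for $p$ because it holds for $p_\xi$. If one lies in $q_\delta$ and the
other in $q_{\delta'}$, the color is $\zeta$ and $p\cap A=s_i\in\cC_\zeta$.
In all other cases the color is $0$. Thus $p\in P$, and $p\in R$ by (i).
\end{proof}

\section{The algebra of a tree and its basic properties}
From now on $\sigma=\sigma(\lambda)$ is the least cardinal with
$\lambda^\sigma>\lambda$. Then $\sigma\leq\cf(\lambda)$, and $\sigma$ is
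regular (otherwise $\lambda^\sigma=\lambda^{\cf(\sigma)}=\lambda$). The tree
$T={}^{<\sigma}\lambda$ has $\lambda$ nodes. Its set of branches is
$\Lambda={}^\sigma\lambda$, and the {\em cone\/} of $t\in T$ is
$[t]=\{\eta\in\Lambda:t\subseteq\eta\}$.

A {\em subtree\/} is a subset of $T$ closed under initial segments. The
{\em exits\/} of a subtree $S$ are the minimal nodes of $T\setminus S$.
Distinct exits have disjoint cones. If $S$ is {\em bounded}, that is, the
lengths of its nodes are bounded below $\sigma$, then these cones cover
$\Lambda$. Each $f:\Lambda\to 2$ determines the subtree
\[S_f=\{t\in T:f\mbox{ is not constant on }[t]\}.\]

Fix a coloring $d:[\sigma]^2\to\theta$. For $i<\delta<\sigma$ and
$\nu<\theta$ let $g_{\delta,\nu}(i)=1$ if $d(i,\delta)\geq\nu$, and
$g_{\delta,\nu}(i)=0$ otherwise.

\begin{definition}
\label{frames}
\begin{enumerate}
\item A {\em frame\/} in a subtree $S$ is a pair $(s,t)$ of distinct nodes
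of $S$ of the same length, such that $s$ has at least two immediate
successors in $S$.
\item A {\em tooth\/} of $(s,t)$ is a node $u$ of length $i+1$, where
$\Delta(s,t)<i<\lh(s)$, such that $u\rest i=s\rest i$ and $u(i)\neq s(i)$.
\item A function $f:\Lambda\to 2$ {\em obeys\/} $(s,t)$ with witness
$\nu<\theta$ if for every tooth $u$ of $(s,t)$, say of length $i+1$, $f$ is
constant on $[u]$ with value $g_{\lh(s),\nu}(i)$.
\item $F_d$ is the set of all $f:\Lambda\to 2$ which obey every frame in
$S_f$ (with some witness), and $\bB_d=\bB(F_d)$.
\end{enumerate}
\end{definition}

If $f\in F_d$, then no tooth of a frame in $S_f$ belongs to $S_f$. A subtree
covered by finitely many branches has only finitely many frames, and a
subtree covered by one branch has none. In particular the characteristic
function of any cone is in $F_d$. So the generators $x_\eta$ are distinct
and $|\bB_d|=\lambda^\sigma$.

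We need two ways of editing members of $F_d$. Say that $f'$ {\em flattens
$f$ at $u$\/} if $f'$ is constant on $[u]$, with a value that $f$ takes
somewhere on $[u]$.

\begin{lemma}
\label{edit}
Let $f\in F_d$ and $f':\Lambda\to 2$.
\begin{enumerate}
\item Suppose $S\subseteq S_f$ is a bounded subtree and $f'$ flattens $f$ at
every exit of $S$. Then $S_{f'}\subseteq S$. The teeth of any frame in $S$
are exits of $S$, and $f'=f$ on their cones. Hence $f'\in F_d$.
\item Suppose $v\in S_f$, and $f'$ flattens $f$ at every node $u\neq v$ of
length $\lh(v)$. If $f'$ obeys all frames $(s,t)$ in $S_{f'}$ with
$v\subseteq s$ and $v\subseteq t$, then $f'\in F_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
1)\quad Every node outside $S$ extends an exit, so $S_{f'}\subseteq S$. A
frame in $S$ is a frame in $S_f$. So each of its teeth lies outside $S_f$,
while the immediate predecessor of the tooth lies in $S$. Thus the tooth is
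an exit of $S$ on whose cone $f$ is constant.
\smallskip

\noindent 2)\quad If $\lh(u)\leq\lh(v)$ and $u\notin S_f$, then $u$ is not
an initial segment of $v$, and so $f'=f$ on $[u]$. Therefore a frame $(s,t)$
in $S_{f'}$ with $\lh(s)<\lh(v)$ is a frame in $S_f$, and $f'=f$ on the
cones of its teeth. In any other frame in $S_{f'}$, both nodes extend $v$.
\end{proof}

\begin{theorem}
\label{upper}
$\Dep(\bB_d)\leq\theta$.
\end{theorem}

\begin{proof}
Suppose $\langle e_\rho:\rho<\theta^+\rangle$ is a $\theta^+$--chain. We may
assume that $e_\rho=\tau(x_{\eta^m_\rho}:m<n)$ for a single term $\tau$.
Pick $f_\rho\in e_{\rho+1}\setminus e_\rho$. Let
$W=\{\eta^m_\rho,\eta^m_{\rho+1}:m<n\}$ and apply Lemma \ref{edit}(1) to the
subtree $\{t:f_\rho\mbox{ takes both values on }W\cap[t]\}$, keeping the
values on $W$. This lets us assume that $S_{f_\rho}$ is bounded and is
covered by $2n$ branches. Then some finite $N_\rho\subseteq\theta$ contains
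a witness for $f_\rho$ at each frame in $S_{f_\rho}$.

Choose $\rho_0<\rho_1<\ldots$ with the same set $N_{\rho_i}=N$, and write
$e_i,f_i,\eta^m_i$ for $e_{\rho_i},f_{\rho_i},\eta^m_{\rho_i}$. Thus
$f_j(e_i)=0$ for $i\leq j$ and $f_j(e_k)=1$ for $k>j$. By Ramsey's theorem
we may assume that each $m<n$ is of one of two kinds:
\begin{itemize}
\item {\em fixed\/}: $\eta^m_i$ does not depend on $i$;
\item {\em moving\/}: the $\eta^m_i$ are distinct, and for $i<k$ the ordinal
$\ell^m_i=\Delta(\eta^m_i,\eta^m_k)$ does not depend on $k$.
\end{itemize}
[Why? Write $\Delta_{ik}$ for $\Delta(\eta^m_i,\eta^m_k)$ and color $i<k<l$
by comparing $\Delta_{ik}$ with $\Delta_{il}$. Homogeneity for $>$ gives a
decreasing sequence of ordinals. Homogeneity for $<$ gives
$\Delta_{12}=\Delta_{01}=\Delta_{13}$, which contradicts that homogeneity.]

For moving $m$ put $u^m_i=\eta^m_i\rest(\ell^m_i+1)$. As $i$ varies, the
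nodes $\eta^m_i\rest\ell^m_i$ form a non-decreasing sequence, and the nodes
$u^m_i$ are pairwise incomparable. Let $K$ be the subtree of all nodes that
are initial segments of $\eta^m_0$ for a fixed $m$, or of some
$\eta^m_i\rest\ell^m_i$ for a moving $m$. It is covered by $n$ branches, so
it has finitely many frames and contains finitely many $u^m_i$. Passing to
an infinite subsequence does not change $K$. So we may also assume, for all
moving $m,m'$:
\begin{enumerate}
\item[$(\alpha)$] every $u^m_i$ is an exit of $K$;
\item[$(\beta)$] $u^m_i\neq u^{m'}_k$ for $i\neq k$, and the truth of
$u^m_i=u^{m'}_i$ does not depend on $i$;
\item[$(\gamma)$] for each frame $(s,t)$ in $K$, either no $u^m_i$ is a
tooth of it, or all are and, for each $\nu\in N$, the value
$g_{\lh(s),\nu}(\ell^m_i)$ does not depend on $i$.
\end{enumerate}

Let $j=2n^2+2$. At most $2n^2$ of the indices $l$ have some $u^m_l$ in
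$S_{f_j}$. Choose $i<i'\leq j<k$ outside these indices. Put
$S=S_{f_j}\cap K$, and let $f'$ flatten $f_j$ at every exit of $S$. For
$l\in\{i,i',k\}$ and $m<n$, the exit of $S$ lying on $\eta^m_l$ either
belongs to $K$ or equals $u^m_l$. In both cases it is outside $S_{f_j}$.
Hence $f'(\eta^m_l)=f_j(\eta^m_l)$, and so
\[f'(e_{i'})=0,\qquad f'(e_k)=1.\]

Let $D=\{m<n:f'(\eta^m_i)\neq f'(\eta^m_k)\}$. Each $m\in D$ is moving and
has $\eta^m_i\rest\ell^m_i\in S_{f'}\subseteq S$, so $u^m_i$ is an exit of
$S$. Define $f''$ to be $1-f'$ on $\bigcup_{m\in D}[u^m_i]$ and $f'$
elsewhere. Then $S_{f''}\subseteq S$.

\begin{claim}
$f''\in F_d$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $(s,t)$ be a frame in $S_{f''}$, and hence in $S$ and in $K$. By Lemma
\ref{edit}(1), its teeth are exits of $S$ and $f'$ obeys it with a witness
$\nu\in N$. So it suffices to show that no $u^m_i$ with $m\in D$ is a tooth.
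If $u^m_i$ is a tooth, then by $(\gamma)$ so is $u^m_k$, and
\[f'(\eta^m_i)=g_{\lh(s),\nu}(\ell^m_i)=g_{\lh(s),\nu}(\ell^m_k)=
f'(\eta^m_k).\]
Thus $m\notin D$.
\end{proof}

By $(\alpha)$ and $(\beta)$, no $\eta^m_{i'}$ lies in an altered cone, so
$f''(e_{i'})=0$. Next, if $\eta^m_i$ lies in an altered cone $[u^{m'}_i]$,
$m'\in D$, then $m$ is moving and $u^m_i=u^{m'}_i$. By $(\beta)$ also
$u^m_k=u^{m'}_k$. As $f'$ is constant on the cones of these two nodes, we
get $m\in D$. Consequently $f''(\eta^m_i)=f'(\eta^m_k)$ for all $m<n$, and
$f''(e_i)=f'(e_k)=1$. This contradicts $e_i\leq e_{i'}$.
\end{proof}

\section{Chains in large subalgebras}
We begin with the cleaning procedure.

\begin{lemma}
\label{clean}
Let $\bB'$ be a subalgebra of size $>\lambda$ of an algebra generated by
$\{x_\eta:\eta\in\Lambda\}$. There are a term $\tau$ in $n$ variables,
distinct nodes $v^m$ $(m<n)$ of the same length $\beta$, a non-empty
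$M\subseteq n$, and a non-empty $X\subseteq\prod_{m<n}[v^m]$ such that:
\begin{enumerate}
\item the elements $b(\bar\eta)=\tau(x_{\eta^m}:m<n)$, for $\bar\eta\in X$,
are distinct members of $\bB'$;
\item distinct members of $X$ differ exactly in the coordinates from $M$;
\item for $\bar\eta\in X$ and $\gamma<\sigma$ there is
$\bar\rho\in X\setminus\{\bar\eta\}$ with $\rho^m\rest\gamma=\eta^m\rest
\gamma$ for all $m$.
\end{enumerate}
Moreover, there are $\bar r\in X$ and $\bar\eta_\alpha\in
X\setminus\{\bar r\}$, $\bar\rho_\alpha\in X\setminus\{\bar\eta_\alpha\}$
$(\alpha<\sigma)$ such that the ordinals
$\ell^m_\alpha=\Delta(\eta^m_\alpha,r^m)$ and
$h^m_\alpha=\Delta(\eta^m_\alpha,\rho^m_\alpha)$ satisfy
\[\beta\leq\ell^m_\alpha<h^{m'}_\alpha<\ell^{m''}_{\alpha'}\qquad
\mbox{for }\alpha<\alpha'<\sigma\mbox{ and }m,m',m''\in M.\]
\end{lemma}

\begin{proof}
Write $\lambda^+$ members of $\bB'$ as terms in generators with distinct
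indices. Since $|T|=\lambda$, we may fix $\tau$ and the $v^m$ for
$\lambda^+$ of them. Thin out so that each coordinate is constant or
one-to-one. Now discard each tuple which, for some $\gamma$, agrees up to
$\gamma$ with at most $\lambda$ tuples. Only $\lambda$ tuples are lost, and
the rest satisfy (1)--(3). The last assertion follows by induction on
$\alpha$, using (3) and the regularity of $\sigma$.
\end{proof}

\begin{definition}
For an infinite cardinal $\kappa$, the coloring $d$ is {\em $\kappa$--wide\/}
if every unbounded $Y\subseteq\sigma$ has a member $\delta$ such that
$|\{d(i,\delta):i\in Y\cap\delta\}|>\kappa$.
\end{definition}

\begin{theorem}
\label{lower}
If $d$ is $\kappa$--wide, then every subalgebra $\bB'\subseteq\bB_d$ of size
$>\lambda$ contains a $\kappa^+$--chain.
\end{theorem}

\begin{proof}
We use the objects given by Lemma \ref{clean}, and we put
$b_\alpha=b(\bar\eta_\alpha)$ and
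$u^m_\alpha=\eta^m_\alpha\rest(\ell^m_\alpha+1)$ for $m\in M$.

First we single out a coordinate. Take distinct $\bar\eta,\bar\rho\in X$ and
$f^*\in b(\bar\eta)\sd b(\bar\rho)$. Change the vector
$\langle f^*(\eta^m):m<n\rangle$ into $\langle f^*(\rho^m):m<n\rangle$ one
entry at a time. At some step the value of $\tau$ changes. This gives
$k\in M$ with $v^k\in S_{f^*}$, and for each $m\neq k$ a value $a_m$ taken
by $f^*$ on $[v^m]$, such that
\begin{enumerate}
\item[$(\otimes)$] when $a_m$ is substituted for the $m$-th variable for all
$m\neq k$, the term $\tau$ becomes a non-constant function of the $k$-th
variable.
\end{enumerate}

Let $\iota=2n+1$. Apply $\kappa$--wideness to $\{\ell^k_\alpha:\iota<\alpha<
\sigma\}$. We get $\gamma<\sigma$ and distinct $\alpha_j\in(\iota,\gamma)$,
for $j<\kappa^+$, such that $d(\ell^k_{\alpha_j},\ell^k_\gamma)$ strictly
increases with $j$. (The $\alpha_j$ need not increase.) A
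$\kappa^+$--sequence of ordinals has a non-decreasing subsequence of length
$\kappa^+$. So we may assume that $d(\ell^m_{\alpha_j},\ell^m_\gamma)$ is
non-decreasing in $j$ for every $m\in M$.

Using Lemma \ref{clean}(3), we now choose the single tuple $\bar\rho_\iota$
anew, so that $h^m_\iota>\ell^m_\gamma$ for all $m\in M$. Put
$I=\{0,\ldots,\iota\}\cup\{\gamma,\gamma+1\}$ and
\[R=\bigwedge_{\alpha\in I}\big(b_\alpha\sd b(\bar\rho_\alpha)\big),\qquad
c_j=R\wedge(b_{\alpha_0}\sd b_{\alpha_j})\quad(j<\kappa^+).\]
These are elements of $\bB'$. The next two claims show that the $c_j$ form a
$\kappa^+$--chain.

\begin{claim}
If $f\in R$, then $\langle f(b_{\alpha_j}):j<\kappa^+\rangle$ changes value
at most once. Hence $c_j\leq c_{j'}$ for $j<j'$.
\end{claim}

\begin{proof}[Proof of the claim]
For each $\alpha\in I$ there is $m=m(\alpha)\in M$ with
$f(\eta^m_\alpha)\neq f(\rho^m_\alpha)$. For this $m$, the node
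$\eta^m_\alpha\rest h^m_\alpha$ and its initial segment $u^m_\alpha$ are in
$S_f$. There are $\alpha<\alpha'<\alpha''\leq 2n$ with the same value
$m(\cdot)=m$. The node $s=r^m\rest\ell^m_{\alpha'}$ has two immediate
successors in $S_f$, namely $u^m_{\alpha'}$ and an initial segment of
$u^m_{\alpha''}$.

Suppose some $t\in S_f$ of length $\lh(s)$ extends $v^{m'}$, where
$m'\neq m$. Then $(s,t)$ is a frame in $S_f$ and
$\Delta(s,t)<\beta\leq\ell^m_\alpha$. So $u^m_\alpha$ is a tooth of this
frame lying in $S_f$, which is impossible. Thus there is no such $t$. It
follows that $m(\iota)=m(\gamma)=m(\gamma+1)=m$, and that
\[f(\eta^{m'}_{\alpha_j})=f(r^{m'})\qquad\mbox{for all }m'\neq m
\mbox{ and }j<\kappa^+.\]

Let $\delta=\ell^m_\gamma$. Since $u^m_\gamma,u^m_{\gamma+1}\in S_f$, the
node $r^m\rest\delta$ has two immediate successors in $S_f$. Since
$h^m_\iota>\delta$, also $\eta^m_\iota\rest\delta\in S_f$. So
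$(r^m\rest\delta,\eta^m_\iota\rest\delta)$ is a frame in $S_f$, and all
$u^m_{\alpha_j}$ are among its teeth. Hence for some $\nu<\theta$ we have
$f(\eta^m_{\alpha_j})=g_{\delta,\nu}(\ell^m_{\alpha_j})$ for all $j$. This
value is non-decreasing in $j$, and the other arguments of $\tau$ do not
depend on $j$.
\end{proof}

\begin{claim}
For each $j<\kappa^+$ there is $f\in c_{j+1}\setminus c_j$.
\end{claim}

\begin{proof}[Proof of the claim]
We omit the superscript $k$, writing $v,r,\eta_\alpha,\rho_\alpha,
\ell_\alpha,h_\alpha$. Put $\delta=\ell_\gamma$ and
$\nu=d(\ell_{\alpha_{j+1}},\delta)$. Let $f$ flatten $f^*$ at every node of
length $\beta$ other than $v$, taking the value $a_m$ on $[v^m]$ for
$m\neq k$. For $\eta\in[v]$ let $f(\eta)=1$ if and only if
\begin{itemize}
\item either $\eta$ extends $\rho_\alpha\rest(h_\alpha+1)$ for some
$\alpha\in I$,
\item or $\eta\neq r$, $\ell_\iota<\Delta(\eta,r)<\delta$ and
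$g_{\delta,\nu}(\Delta(\eta,r))=1$.
\end{itemize}
The two alternatives exclude each other, because in the first one
$\Delta(\eta,r)=\ell_\alpha$, and $\ell_\alpha\notin(\ell_\iota,\delta)$ for
$\alpha\in I$.

Let $S$ be the subtree of all initial segments of the nodes
$\eta_\alpha\rest h_\alpha$, $\alpha\in I$. It contains $r\rest\delta$, and
so it contains every node of $S_f$ that extends $v$. The nodes with two
immediate successors in $S$ are the $r\rest\ell_\alpha$ for
$\alpha\in I\setminus\{\gamma+1\}$. If $\alpha\leq\iota$, then $S$ has no
other node of length $\ell_\alpha$, since $h_{\alpha'}<\ell_\alpha$ for
$\alpha'<\alpha$. The only other node of $S$ of length $\ell_\gamma=\delta$
is $\eta_\iota\rest\delta$. Thus the only frame in $S$ is
$(r\rest\delta,\eta_\iota\rest\delta)$, and $f$ obeys it with witness $\nu$.
By Lemma \ref{edit}(2), $f\in F_d$.

For $\alpha\in I$ we have $f(\rho_\alpha)=1$ and $f(\eta_\alpha)=0$, so
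$f\in R$ by $(\otimes)$. Also $f(\eta_{\alpha_{j'}})=1$ exactly when $j'>j$.
By $(\otimes)$ again, $f(b_{\alpha_0})=f(b_{\alpha_j})\neq
f(b_{\alpha_{j+1}})$.
\end{proof}
This completes the proof of the theorem.
\end{proof}

Wide colorings are easy to find in the two cases we need. The second is a
form of Sierpi\'nski's coloring.

\begin{lemma}
\label{wide}
\begin{enumerate}
\item If $\sigma=\theta^+$, then some $d:[\sigma]^2\to\theta$ is
$\kappa$--wide for all infinite $\kappa<\theta$.
\item If $\sigma\leq 2^\theta$, then some $d:[\sigma]^2\to\theta$ is
$\kappa$--wide for all infinite $\kappa$ with $2^\kappa<\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
1)\quad Let $i\mapsto d(i,\delta)$ be one-to-one on $\delta$ for every
$\delta$. Given $Y$, take $\delta\in Y$ with $|Y\cap\delta|=\theta$.
\smallskip

\noindent 2)\quad Fix distinct $y_i\in{}^\theta 2$ for $i<\sigma$, and let
$d(i,\delta)=\Delta(y_i,y_\delta)$. Suppose that an unbounded $Y$ shows that
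$d$ is not $\kappa$--wide. For $\delta\in Y$ let $\pi_\delta$ be an
injection of $\{d(i,\delta):i\in Y\cap\delta\}$ into $\kappa$. Since
$|Y|>2^\kappa$, the Erd\H{o}s--Rado theorem gives $i_0<i_1<\ldots$ in $Y$
homogeneous for the coloring $\pi_\delta(d(i,\delta))$. For $0<l<l'$ we get
$d(i_0,i_{l'})=d(i_l,i_{l'})$. As the sequences are two-valued, this implies
$d(i_0,i_l)>d(i_0,i_{l'})$. So we have an infinite decreasing sequence of
ordinals, a contradiction.
\end{proof}

When $\sigma=\theta$ no coloring is needed, and the familiar algebra
generated by the branches of $T$ will do.

\begin{proposition}
\label{border}
If $\sigma=\theta$, then $(*)_{\theta,\lambda}$ holds.
\end{proposition}

\begin{proof}
Let $\bB$ be the algebra of subsets of $T$ generated by the sets
$x_\eta=\{\eta\rest i:i<\sigma\}$, $\eta\in\Lambda$. It has size
$\lambda^\sigma>\lambda$. Modulo the ideal of sets of size $<\sigma$ the
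generators are pairwise disjoint, so the quotient has no $\omega_1$--chain.
A $\sigma^+$--chain in $\bB$ would therefore be eventually constant modulo
this ideal. Subtracting one of its terms from the later ones would give a
$\sigma^+$--chain of sets of size $<\sigma$, which is impossible.

Given a subalgebra $\bB'$ of size $>\lambda$, apply Lemma \ref{clean}. Let
$M'$ consist of those $m\in M$ for which $\tau$ takes different values at
the zero vector and at the $m$-th unit vector. The $v^m$ are distinct nodes
of the same length, so
\[b(\bar\eta)\sd b(\bar r)=\bigcup_{m\in M'}(x_{\eta^m}\sd x_{r^m})\qquad
\mbox{for }\bar\eta\in X.\]
In particular $M'\neq\emptyset$. Hence the sets
\[\big(b(\bar\eta_\alpha)\sd b(\bar r)\big)\cap\big(b(\bar\eta_{\alpha+1})
\sd b(\bar r)\big)=\{r^m\rest i:m\in M',\ \ell^m_{\alpha+1}<i<\sigma\},\]
for $\alpha<\sigma$, form a strictly decreasing sequence in $\bB'$. So any
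subalgebra of $\bB$ of size $\lambda^+$ witnesses $(*)_{\theta,\lambda}$.
\end{proof}

\begin{conclusion}
\label{main}
Assume $\lambda^{<\theta}=\lambda$. Each of the following conditions implies
that there is a Boolean algebra of size $\lambda^+$ all of whose subalgebras
of size $\lambda^+$ have depth $\theta$:
\begin{enumerate}
\item[(a)] $\lambda$ is regular;
\item[(b)] $\lambda^+\not\to[\lambda^+]^2_{\lambda^+}$;
\item[(c)] $\lambda^{\theta^+}>\lambda$;
\item[(d)] $2^{<\theta}=\theta$ and $\lambda^{2^\theta}>\lambda$.
\end{enumerate}
\end{conclusion}

\begin{proof}
We have $\sigma\geq\theta$, and Proposition \ref{border} covers the case
$\sigma=\theta$. So let $\sigma>\theta$. In case (c) we have
$\sigma=\theta^+$. In case (d) we have $2^\kappa<\sigma\leq 2^\theta$ for
all $\kappa<\theta$. In both cases Lemma \ref{wide} gives a coloring $d$
which is $\kappa$--wide for all infinite $\kappa<\theta$. By Theorems
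\ref{upper} and \ref{lower}, every subalgebra of $\bB_d$ of size $>\lambda$
has depth $\theta$. Take any one of size $\lambda^+$.

If (c) fails, then $\lambda^\theta=\lambda$ and $\theta^+<\cf(\lambda)$. So
under (a) or (b), Theorem \ref{colorings} gives
$\PR(\lambda^+,\lambda^+,\lambda^+,\theta^+)$, and Theorem \ref{first}
applies.
\end{proof}

\begin{conclusion}
\label{monk}
For every $\theta\geq 2^{\aleph_0}$ there is a Boolean algebra $\bB$ such
that
\[|\bB|=(2^\theta)^+,\qquad\Dep(\bB)=\theta,\qquad(\omega,(2^\theta)^+)
\notin\Dep_{\rm Sr}(\bB).\]
If $\theta$ is any uncountable cardinal such that $2^\theta$ is regular, or
$2^\theta<2^{\theta^+}$, or $2^{<\theta}=\theta$, then there is such a $\bB$
in which every subalgebra of size $(2^\theta)^+$ has depth $\theta$.
\end{conclusion}

\begin{proof}
Let $\lambda=2^\theta$. The second assertion follows from cases (a), (c) and
(d) of Conclusion \ref{main}. For the first, note that
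$2^{\aleph_0}\leq\theta<\sigma\leq 2^\theta$. By Lemma \ref{wide}(2) there
is an $\aleph_0$--wide coloring $d:[\sigma]^2\to\theta$. Let $\bB_0$ be a
subalgebra of $\bB_d$ of size $\lambda^+$. By Theorems \ref{upper} and
\ref{lower}, $\Dep(\bB_0)\leq\theta$ and every subalgebra of $\bB_0$ of size
$\lambda^+$ contains an $\omega_1$--chain.

Let $\bB$ be the product of $\bB_0$ and the interval algebra on $\theta$.
Then $|\bB|=\lambda^+$ and $\Dep(\bB)=\theta$. If $\bB'\subseteq\bB$ is a
subalgebra of size $\lambda^+$, then $C=\{b:(b,0)\in\bB'\}$ has size
$\lambda^+$ and is closed under $\sd$ and $\wedge$. So
$C\cup\{-b:b\in C\}$ is a subalgebra of $\bB_0$ and contains an
$\omega_1$--chain. It follows that $C$, and hence $\bB'$, contains a
strictly monotone sequence of length $\omega_1$.
\end{proof}

We have not been able to decide the following. By Conclusion \ref{main}(b),
a negative answer to the first question would require a singular $\lambda$
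with $\lambda^+\to[\lambda^+]^2_{\lambda^+}$.

\begin{problem}
Does $(*)_{\theta,\lambda}$ hold for every singular $\lambda$ with
$\lambda^{<\theta}=\lambda$? Does it hold for all $\theta\leq\lambda$, with
no assumption on cardinal arithmetic?
\end{problem}

\end{document}
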